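\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\faceof}{\prec}
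\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\vpdim}{vpdim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Kos}{Kos}

\title{Virtually Cohen--Macaulay Curves on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We use cell complexes labeled by modules to prove that every Cohen--Macaulay curve on a smooth projective toric variety is virtually Cohen--Macaulay. We also show that this property need not pass to the connected components of a surface, and that recognizing it is NP-hard for threefolds defined by squarefree monomial ideals.
\end{abstract}
\maketitle

\section{Introduction}

A module is Cohen--Macaulay when its free resolution is as short as its codimension permits. For a squarefree monomial ideal, Reisner's criterion decides this by a computation in simplicial homology. On a toric variety the problem changes, because many modules over the Cox ring define the same sheaf and we may resolve any of them. Berkesch, Erman, and Smith introduced virtual resolutions to exploit this freedom.

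\begin{definition*}[\cite{BES,BKLY}]
Let $X$ be a smooth projective toric variety with Cox ring $S$. A \emph{virtual resolution} of a coherent sheaf $\cF$ is a complex of finitely generated free $\Pic(X)$-graded $S$-modules whose sheafification resolves $\cF$. The least length of such a complex is $\vpdim\cF$. A nonzero sheaf is \emph{virtually Cohen--Macaulay} if $\vpdim \cF$ equals the codimension of its support. The same terms apply to a module $M$ through $\widetilde M$, and to a subscheme $Y$ through $\cO_Y$.
\end{definition*}

Hanlon, Hicks, and Lazarev proved that $\vpdim\cF\leq\dim X$ for every $\cF$ \cite[Corollary~C]{HHL}; see also \cite{BE,FH}. Thus zero-dimensional subschemes are virtually Cohen--Macaulay. Their work shows that normal toric subvarieties are as well. In dimension one, Berkesch, Klein, Loper, and Yang proved the following result, which followed work on points in \cite{KLMXY}.

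\begin{theorem*}[{\cite[Theorem~3.1]{BKLY}}]
Let $X$ be a product of $r$ projective spaces. If $\Delta$ is an $r$-dimensional simplicial complex and $V(I_\Delta)\subset X$ is equidimensional, then $S/I_\Delta$ is virtually Cohen--Macaulay.
\end{theorem*}

The varieties in this theorem are torus-invariant curves. Its proof depends on the product structure, and its authors ask whether that structure is needed.

\begin{question}[{\cite[Section~3]{BKLY}}]\label{q:curves}
Is an equidimensional curve defined by a squarefree monomial ideal virtually Cohen--Macaulay on every smooth projective toric variety?
\end{question}

The answer is yes, and the curve need not be torus-invariant, reduced, or connected. Our main theorem determines exactly when the bound of Hanlon, Hicks, and Lazarev can be lowered.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective toric variety of dimension $n\geq1$ over a field, and let $\cF$ be a coherent sheaf on $X$. Then $\vpdim\cF\leq n-1$ if and only if no closed point is an associated point of $\cF$. In particular, every sheaf of pure dimension one, and hence every Cohen--Macaulay curve in $X$, is virtually Cohen--Macaulay.
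\end{theorem}

The bound $n-1$ is attained by a vector bundle on every such $X$ (Proposition~\ref{prop:sharp}), so no local hypothesis on $\cF$ can improve it. The proof resembles Yang's proof of the following theorem.

\begin{theorem*}[{\cite[Theorem~1.2]{Yang}}]
On a complete simplicial toric variety of dimension $n$ with irrelevant ideal $B$, every non-irrelevant $B$-saturated monomial ideal is the saturation of a monomial ideal $J$ with $\pdim S/J\leq n$.
\end{theorem*}

Yang labels a cell complex by ideals and checks exactness one multidegree at a time. This gives a resolution of length $n+1$, which he shortens using a nonzerodivisor and the Auslander--Buchsbaum formula. We also begin with a labeled cell complex of length $n+1$, one too long for the syzygy theorem. Ours is periodic, its labels are built from an arbitrary module, and it is exact in a band of degrees parallel to an ample class. Along this band the module of sections of $\cF$ has a regular sequence of length two, which removes two steps.

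Van Tuyl and Yang \cite{VTY} ask more generally which squarefree monomial ideals are virtually Cohen--Macaulay, and they give a sufficient condition. Theorem~\ref{thm:main} completes the answer in dimension one. Our second theorem shows that in higher dimension the answer cannot take the form of Reisner's criterion.

\begin{theorem}\label{thm:negative}
Fix a field.
\begin{enumerate}
\item There is a reduced torus-invariant surface in a smooth projective toric variety that is virtually Cohen--Macaulay and has a connected component that is not.
\item The following problem is NP-hard. The input consists of the rays and maximal cones of a smooth projective toric variety, and the generators of a squarefree monomial ideal $I$ defining a Cohen--Macaulay threefold in it. The task is to decide whether $S/I$ is virtually Cohen--Macaulay.
\end{enumerate}
\end{theorem}

By (1), the virtually Cohen--Macaulay property is not inherited by direct summands. It therefore cannot be characterized by the vanishing of any family of additive functors of the sheaf, such as cohomology groups of its twists. By (2), no criterion can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$. The ambient varieties in Theorem~\ref{thm:negative} are blowups of projective space. We do not know whether the same happens on products of projective spaces, or whether (2) holds for surfaces.

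\section{Acknowledgments}

Several earlier ideas enter the proofs. Resolutions of diagonals supported on periodic hyperplane arrangements are due to Bayer, Popescu, and Sturmfels \cite{BPS} in the unimodular case, and to \cite{HHL,FH} in general, following Bondal. The band of degrees below indexes the conic modules of the affine cone over $X$. Lemma~\ref{lem:cell} is a form of the global dimension bound for their endomorphism ring, studied by \v{S}penko and Van den Bergh \cite{SVdB} and determined by Faber, Muller, and Smith \cite{FMS}. We give a direct proof. The last step of Lemma~\ref{lem:criterion} is a version of the comparison between a monomial ideal and its radical in \cite{HTT}.

\section{Notations and Conventions}

We work over an arbitrary field $\field$ and follow \cite{CLS} for toric varieties. The Cox ring $S$ has $r$ variables and is positively graded by $\Pic(X)$. Its irrelevant ideal is $B$, and $\fm$ denotes the ideal of all variables in whichever polynomial ring is under discussion. A cone is identified with its set of rays, and $x_{\widehat\sigma}$ is the product of the variables outside the cone $\sigma$.

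The degree map $\deg\colon\bbZ^r\to\Pic(X)$ is surjective, and its kernel $\Lambda$ has rank $n$. We extend it linearly to $\bbR^r$. Inequalities, floors, and ceilings of vectors are taken coordinatewise, and $\one=(1,\ldots,1)$. We write $c'\faceof c$ when the cell $c'$ is a face of the cell $c$.

Every coherent sheaf $\cF$ is the sheafification of $\bigoplus_{a\in\Pic(X)}H^0(X,\cF(a))$, although this module need not be finitely generated. The map $\Spec S\setminus V(B)\to X$ is a torsor under a torus, and $\widetilde M$ pulls back to the restriction of $M$.

For a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$, let $I_K\subset T=\field[x_1,\ldots,x_m]$ be its Stanley--Reisner ideal and let $\field[K]=T/I_K$. The void complex has the unit ideal. Homology has coefficients in $\field$. We use Hochster's formula \cite[Section~5.3]{BH}: the module $H^i_\fm(\field[K])$ lives in degrees $u\leq0$ with $\supp u\in K$, where it equals $\widetilde H^{i-|\supp u|-1}(\lk_K\supp u)$. In degree zero the \v{C}ech complex is the augmented cochain complex of $K$, so the formula is compatible with restriction to subcomplexes.

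\section{Cellular Resolutions Along an Ample Class}

Fix a very ample class $H\in\Pic(X)$, and let $R=\bigoplus_{j\geq 0}S_{jH}$, so that $X=\Proj R$. Define
\[
A=\{a\in\bbR^r\mid \deg a\in\bbR H\},\qquad
\Theta=\{\deg\lceil a\rceil\mid a\in A\}\subset\Pic(X).
\]
The vector space $A$ has dimension $n+1$. If $h\in\bbZ^r$ has degree $H$, then $\Lambda+\bbZ h$ is a lattice of full rank in $A$, and translation by it commutes with the ceiling function. Hence $\Theta$ is a finite union of cosets of $\bbZ H$, and it contains $\bbZ H$.

For a graded $S$-module $M$, the sum $M_\Theta=\bigoplus_{\theta\in\Theta}M_\theta$ is an $R$-module. We will only ask our complexes to be exact in these degrees.

\begin{definition}
A \emph{$\Theta$-resolution} of a graded $S$-module $M$ is a complex $F$ of graded free $S$-modules, with an augmentation $F_0\to M$, such that each $F_i$ has a basis in degrees belonging to $\Theta$ and
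\[
\cdots\to(F_1)_\theta\to(F_0)_\theta\to M_\theta\to0
\]
is exact for every $\theta\in\Theta$. It is \emph{minimal} if $\partial F\subset\fm F$.
\end{definition}

\begin{example}\label{ex:band}
Let $X=\bbP^2\times\bbP^1$ and $H=(1,1)$. A point of $A$ consists of three real numbers and two real numbers with a common sum $t$. Rounding up gives a degree $(p,q)$ with $t\leq p<t+3$ and $t\leq q<t+2$, and all such pairs of integers occur. Thus $\Theta=\{(p,q)\mid -1\leq p-q\leq2\}$.
\end{example}

\begin{lemma}\label{lem:basic}
Let $M$ be a graded $S$-module.
\begin{enumerate}
\item Any two $\Theta$-resolutions of $M$ are homotopy equivalent.
\item A $\Theta$-resolution of $M$ with finitely generated terms is a virtual resolution of $\widetilde M$.
\item If $M_\Theta$ is finitely generated over $R$, then $M$ has a minimal $\Theta$-resolution with finitely generated terms.
\end{enumerate}
\end{lemma}
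\begin{proof}
The usual comparison maps and homotopies are built by lifting the images of basis elements. These have degrees in $\Theta$, where both complexes are exact. This proves (1).

Since $H$ is ample, each maximal cone $\sigma$ has a monomial of degree $H$ involving exactly the variables of $x_{\widehat\sigma}$. So for any graded module $N$, the sheaf $\widetilde N$ is the sheaf on $\Proj R$ associated to $\bigoplus_jN_{jH}$. As $\bbZ H\subset\Theta$, this proves (2).

For (3), the $S$-submodule of $M$ generated by $M_\Theta$ is finitely generated. Let $F_0$ be its minimal free cover, and let $Z\subset\fm F_0$ be the kernel. Let $F_1$ be the minimal free cover of the submodule generated by $Z_\Theta$, and continue in this way. Every term is finitely generated because $S$ is noetherian.
\end{proof}

We now build the cell complex. The vectors $w\in\bbZ^r$ with $\deg w\in\Theta$ are exactly the ceilings of points of $A$. They form finitely many orbits under $\Lambda+\bbZ h$. We can therefore fix $0<\varepsilon<1$ such that
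\begin{equation}\label{eq:epsilon}
\text{for every such $w$ there is $a\in A$ with } w-(1-\varepsilon)\one\leq a\leq w.
\end{equation}
Let $\Delta$ be the subdivision of $A$ by the hyperplanes on which some coordinate takes a value in $\bbZ\cup(\bbZ+\varepsilon)$. It is a locally finite complex of polytopes. The lattice $\Lambda$ acts freely on its cells, and we orient them invariantly. Let $[c:c']=\pm1$ be the incidence number of a facet $c'$ of $c$.

For $a$ in the relative interior of a cell $c$, the vectors
\[
\alpha(c)=\lfloor a+(1-\varepsilon)\one\rfloor,\qquad\beta(c)=\lceil a\rceil
\]
depend only on $c$. For $c'\faceof c$ they satisfy
\begin{equation}\label{eq:order}
\alpha(c)\leq\alpha(c')\leq\beta(c')\leq\beta(c).
\end{equation}
Given a graded $S$-module $M$, label $c$ by the free module $M_{\deg\alpha(c)}\otimes_\field S(-\deg\beta(c))$. The label depends only on the $\Lambda$-orbit of $c$. Let $C_i(M)$ be the direct sum of the labels over the orbits of $i$-dimensional cells, and set
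\[
\partial(f\otimes s)_c=\sum_{c'\text{ a facet of }c}[c:c']\,
\bigl(x^{\alpha(c')-\alpha(c)}f\otimes x^{\beta(c)-\beta(c')}s\bigr)_{c'}.
\]
For a vertex $c$, the augmentation sends $(f\otimes s)_c$ to $x^{\beta(c)-\alpha(c)}sf\in M$. These maps are defined by \eqref{eq:order} and preserve degrees. The monomials in a composite of two of them depend only on the first and last cells, so they form an augmented complex.

\begin{lemma}\label{lem:cell}
For every graded $S$-module $M$, the complex $C(M)$ is a $\Theta$-resolution of $M$ of length at most $n+1$.
\end{lemma}
\begin{proof}
The degrees $\deg\beta(c)$ lie in $\Theta$, and $\dim\Delta=n+1$. It remains to prove exactness in a degree $\theta\in\Theta$. Fix $w\in\bbZ^r$ of degree $\theta$.

First let $M=S(-\delta)$. A basis element of $C(M)_\theta$ consists of an orbit of cells, a monomial $x^p$ of degree $\deg\alpha(c)-\delta$, and a monomial $x^q$ of degree $\theta-\deg\beta(c)$. The orbit contains exactly one cell $c$ with $\beta(c)+q=w$. Put $u=\alpha(c)-p$. This identifies the basis with the pairs $(u,c)$ such that
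\[
u\in\bbZ^r,\qquad\deg u=\delta,\qquad u\leq\alpha(c),\qquad\beta(c)\leq w.
\]
The differential preserves $u$ and acts on $c$ as the cellular boundary. For fixed $u$, the cells that occur are those of the polytope
\[
\Delta_{u,w}=\{a\in A\mid u-(1-\varepsilon)\one\leq a\leq w\}.
\]
If this polytope is nonempty, then $u\leq w$ by \eqref{eq:order}. The converse holds by \eqref{eq:epsilon}.

The monomials $x^{w-u}$ with $\deg u=\delta$ and $u\leq w$ form a basis of $M_\theta$. The augmentation sends every vertex of $\Delta_{u,w}$ to $x^{w-u}$. So the augmented complex in degree $\theta$ is a direct sum of augmented chain complexes of nonempty polytopes, and it is exact.

For general $M$, let $D(M)$ be the augmented complex in degree $\theta$, with $M_\theta$ in position $-1$. The functor $D$ is exact and commutes with direct sums, and we have shown that it takes free modules to exact complexes. If $M'$ is the kernel of a surjection from a free module onto $M$, it follows that $H_i(D(M))\cong H_{i-1}(D(M'))$. Repeating this moves the index below $-1$, so $H_i(D(M))=0$.
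\end{proof}

\section{Shorter Resolutions via Regular Sequences}

The complex $C(M)$ is too long, and its terms usually have infinite rank. We use it only to bound the length of a minimal $\Theta$-resolution. Since $\Theta$ is stable under translation by $H$, the argument behind the Auslander--Buchsbaum formula then improves the bound.

\begin{lemma}\label{lem:shorten}
Suppose that $M_\Theta$ is finitely generated over $R$, and that $f_1,\ldots,f_s\in R_+$ is a homogeneous regular sequence on $M_\Theta$. Then $\widetilde M$ has a virtual resolution of length at most $n+1-s$.
\end{lemma}
\begin{proof}
Let $F$ be the minimal $\Theta$-resolution from Lemma~\ref{lem:basic}(3). Tensor it with the Koszul complex to get $G=F\otimes_S\Kos(f_1,\ldots,f_s;S)$. The degrees of the $f_i$ are multiples of $H$, so $G$ has a basis in degrees belonging to $\Theta$. Moreover,
\[
G_\Theta=F_\Theta\otimes_R\Kos(f_1,\ldots,f_s;R)
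\]
is quasi-isomorphic to the Koszul complex on $M_\Theta$, which resolves $M_\Theta/(f_1,\ldots,f_s)M_\Theta$. Thus $G$ is a minimal $\Theta$-resolution of $\overline M=M/(f_1,\ldots,f_s)M$.

By Lemmas~\ref{lem:basic}(1) and~\ref{lem:cell}, for $i>n+1$ we have
\[
G_i\otimes_S\field=H_i(G\otimes_S\field)\cong H_i(C(\overline M)\otimes_S\field)=0.
\]
A twist of $F_j$ is a summand of $G_{j+s}$, so $F_j=0$ for $j>n+1-s$. Now apply Lemma~\ref{lem:basic}(2).
\end{proof}

The next statement contains the upper bound in Theorem~\ref{thm:main} as the case $t=1$, where its cohomological hypothesis is empty.

\begin{prop}\label{prop:depth}
Let $\cF$ be a nonzero coherent sheaf with no associated closed point, and let $t\geq1$. If $H^i(X,\cF(\theta))=0$ for all $0<i<t$ and all $\theta\in\Theta$, then $\vpdim\cF\leq n-t$.
\end{prop}
\begin{proof}
Let $M=\bigoplus_{a\in\Pic(X)}H^0(X,\cF(a))$. Choose representatives $\theta_1,\ldots,\theta_b$ for the cosets of $\bbZ H$ in $\Theta$, and let $\cG=\bigoplus_i\cF(\theta_i)$. Then
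\[
M_\Theta=\bigoplus_{j\in\bbZ}H^0(X,\cG(jH)).
\]
Embed $X$ in $\bbP^e$ by $H$. The sheaf $\cG$ has positive depth at each closed point of its support, so $\mathcal{E}xt^e(\cG,\omega_{\bbP^e})=0$. Serre duality and Serre vanishing give $H^0(X,\cG(jH))=0$ for $j\ll0$. Hence $M_\Theta$ is finitely generated over $R$.

Since $M_\Theta$ is the full module of sections of $\cG$, its local cohomology at $R_+$ vanishes in cohomological degrees $0$ and $1$. For $i\geq1$ we have
\[
H^{i+1}_{R_+}(M_\Theta)=\bigoplus_{j\in\bbZ}H^i(X,\cG(jH)).
\]
So $M_\Theta$ has depth at least $t+1$, and $R_+$ contains a homogeneous regular sequence on it of that length. The result follows from Lemma~\ref{lem:shorten}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\cF\neq0$. If $\cF$ has no associated closed point, then $\vpdim\cF\leq n-1$ by Proposition~\ref{prop:depth}. If a closed point $p$ is associated, then $\cF_p$ has depth zero over a regular local ring of dimension $n$. It has projective dimension $n$, so $\vpdim\cF\geq n$.

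A sheaf of pure dimension one has no associated closed point. Its stalk at a generic point of its support has projective dimension $n-1$. Thus its virtual projective dimension is exactly $n-1$.
\end{proof}

\begin{example}
Continuing Example~\ref{ex:band}, every Cohen--Macaulay curve in $\bbP^2\times\bbP^1$ has a virtual resolution of length two whose summands are $S(-p,-q)$ with $-1\leq p-q\leq2$. For the line $V(x_1,x_2)$, the module of sections is $M=\field[x_0^{\pm1},y_0,y_1]$. It is not finitely generated, but in the degrees of $\Theta$ it agrees with the submodule generated by $x_0^{-1}$. Its minimal $\Theta$-resolution is
\[
0\to S(-1,0)\to S^2\to S(1,0).
\]
\end{example}

For ideals, the theorem lets us prescribe the first term of a short virtual resolution, as in Yang's theorem for monomial ideals.

\begin{cor}
For every nonzero homogeneous ideal $I\subset S$, the module $S/I$ has a virtual resolution $F$ of length at most $n$ with $F_0=S$.
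\end{cor}
\begin{proof}
The sheaf $\widetilde I$ is torsion-free, so it has a virtual resolution $G$ of length at most $n-1$. The composite $\widetilde{G_0}\to\widetilde I\subset\cO_X$ comes from a map $G_0\to S$, which we append to $G$.
\end{proof}

We finish this section by showing that the bound $n-1$ cannot be lowered even for vector bundles.

\begin{prop}\label{prop:sharp}
Let $n\geq2$, and let $Z$ be the first syzygy module of the ideal $B$. Then $\cE=\widetilde Z$ is a vector bundle with $\vpdim\cE=n-1$.
\end{prop}
\begin{proof}
The minimal free resolution $F$ of $B$ is cellular. It is supported on the polytope of $X$, with the face dual to $\sigma$ labeled by $x_{\widehat\sigma}$ \cite[Section~4.3]{MS}, so it has length $n$. Since $\widetilde B=\cO_X$, the sheaf $\cE=\ker(\widetilde{F_0}\to\cO_X)$ is locally free. Since $Z$ is the kernel of a map of free modules, $Z=\bigoplus_aH^0(X,\cE(a))$.

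By minimality, the identity of $F_n$ gives a nonzero class in $\Ext^n_S(B,F_n)=\Ext^{n+1}_S(S/B,F_n)$. For a squarefree monomial ideal $B$, the natural maps $\Ext^i_S(S/B,S)\to H^i_B(S)$ are injective \cite[Theorem~1.1]{Mus}. Hence the class in $H^n(X,\widetilde{F_n})$ of the exact sequence $\widetilde F\to\cO_X$ is nonzero. It is the image of the class $\xi\in\Ext^{n-1}(\cE,\widetilde{F_n})$ of the resolution $F'=[F_n\to\cdots\to F_1]$ of $Z$. Thus $\xi\neq0$.

Suppose that $G$ is a virtual resolution of $\cE$ of length at most $n-2$. Its augmentation comes from a map $G_0\to Z$, which lifts to a chain map $G\to F'$. After sheafification this is a quasi-isomorphism. The class $\xi$ is represented by the projection of $F'$ onto its term $F_n$ in position $n-1$. The composite of the two chain maps is zero because $G_{n-1}=0$. So $\xi=0$, a contradiction. Theorem~\ref{thm:main} gives the matching upper bound.
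\end{proof}

\section{Surfaces via Blowups}

To prove Theorem~\ref{thm:negative} we need control over all virtual resolutions of a subscheme, including those that are not monomial. We obtain it by arranging that the irrelevant locus is too small to support higher homology.

Let $d\geq2$ and $m\geq d+2$, and let $L$ be a pure $(d-1)$-dimensional simplicial complex whose vertices lie in $[m]$. Begin with the fan of $\bbP^{m-1}$, whose cones are the proper subsets of $[m]$. Take the star subdivision at $[m]\setminus\sigma$ for each nonempty $\sigma\in L$, in order of increasing size of $\sigma$. Geometrically, we blow up the strict transforms of the coordinate subspaces indexed by $L$. The result is a smooth projective toric variety $X_L$. Its Cox ring is $S=T[y_\sigma\mid\emptyset\neq\sigma\in L]$.

The subdivision at $[m]\setminus\sigma$ removes exactly the cones containing that set. So each subdivision is made at a cone that is still present, and a subset of $[m]$ is a cone of the final fan if and only if its complement is not in $L$. For a point $(x,y)$ of $\Spec S$ this has two consequences:
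\begin{enumerate}
\item[(a)] if $\supp x\in L$, then $(x,y)\in V(B)$;
\item[(b)] if $\supp x\notin L$ and every $y_\sigma$ is nonzero, then $(x,y)\notin V(B)$.
\end{enumerate}

For a pure $d$-dimensional complex $K$ on $[m]$, let $Y_K\subset X_L$ be the subscheme defined by $I_KS$. It is reduced and torus-invariant. It has one component for each facet of $K$, of dimension $d$ and codimension $\ell=m-d-1$. By (a), if $\field[K]$ is Cohen--Macaulay away from $\fm$, then $Y_K$ is Cohen--Macaulay.

\begin{lemma}\label{lem:criterion}
Suppose that $\field[K]$ satisfies Serre's condition $(S_2)$, and that each facet of $L$ lies in exactly one facet of $K$. Then $Y_K$ is virtually Cohen--Macaulay if and only if $I_{L'}/I_K$ is Cohen--Macaulay for some complex $L'$ generated by a possibly empty set of facets of $L$.
\end{lemma}
\begin{proof}
The module $I_{L'}/I_K$ has dimension $d+1$. If it is Cohen--Macaulay, it has a $\bbZ^m$-graded free resolution of length $\ell$ over $T$. Its cokernel in $\field[K]$ is $\field[L']$, and $\field[L']\otimes_TS$ is supported on $V(B)$ by (a). So tensoring this resolution with $S$ gives a virtual resolution of $\cO_{Y_K}$ of length $\ell$.

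Conversely, let $F$ be a virtual resolution of length $\ell$. Let $G$ be the complex of free $T$-modules obtained by setting every $y_\sigma$ equal to $1$. The elements $y_\sigma-1$ form a regular sequence on $S$ and on $S/I_KS$. By (b), the complex $G$ therefore resolves $\field[K]$ over $U=\Spec T\setminus V(I_L)$. The complement of $U$ has codimension $\ell+1$, so $G$ is acyclic by the acyclicity lemma \cite[Section~1.4]{BH}.

The module $N=H_0(G)$ has projective dimension at most $\ell$ and support $V(I_K)$. So it is Cohen--Macaulay, and its associated primes are the minimal primes of $I_K$. These lie in $U$, and hence $N$ embeds in the total ring of fractions $Q$ of $\field[K]$. Since $N$ satisfies $(S_2)$, an element of $Q$ belongs to $N$ exactly when it belongs to $N_\fp$ for every height one prime $\fp$ of $\field[K]$.

If $\fp\in U$, then $N_\fp=\field[K]_\fp$. The other height one primes are $\fp_e=\langle x_v\mid v\notin e\rangle$ for the facets $e$ of $L$. Write the unique facet of $K$ containing $e$ as $e\cup\{z(e)\}$. Then $\field[K]_{\fp_e}$ is a discrete valuation ring with uniformizer $x_{z(e)}$, so
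\[
N_{\fp_e}=x_{z(e)}^{a_e}\,\field[K]_{\fp_e}\quad\text{for some }a_e\in\bbZ.
\]
Thus $N$ consists of the sections of $\field[K]$ over $U$ whose component on $e\cup\{z(e)\}$ has order at least $a_e$ in $x_{z(e)}$, for every $e$. The set $U$ is covered by the nonvanishing loci of monomials. So these sections form a $\bbZ^m$-graded module, whose elements restrict to Laurent polynomials on each facet. The order conditions are homogeneous, and hence $N$ is $\bbZ^m$-graded.

An element of $N$ of degree $u\in\bbN^m$ lies in $\field[K]_\fp$ for every height one prime, including the $\fp_e$. It then lies in $\field[K]$ by $(S_2)$. Therefore $N_u=\field x^u$ if $\supp u\in K$ and $u_{z(e)}\geq a_e$ whenever $\supp u\subset e\cup\{z(e)\}$. For all other $u\in\bbN^m$ we have $N_u=0$.

Choose a positive integer $q$ that is at least every $a_e$. For a $\bbZ^m$-graded module $P$, let $\Phi(P)=\bigoplus_{u\in\bbN^m}P_{qu}$, with $x_v$ acting as $x_v^q$. This functor undoes bracket powers. It is exact, and it sends $T(-b)$ to $T(-b')$, where $b'_v=\max(0,\lceil b_v/q\rceil)$. So $\pdim\Phi(N)\leq\ell$. The condition $qu_{z(e)}\geq a_e$ fails exactly when $a_e>0$ and $u_{z(e)}=0$. Hence $\Phi(N)=I_{L'}/I_K$, where $L'$ is generated by the facets $e$ with $a_e>0$. This module is therefore Cohen--Macaulay.
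\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(1)]
Let $\widehat K$ be the boundary of the icosahedron. Remove three triangles with disjoint vertex sets to get a connected surface $K$, and let $L$ be its boundary, a union of three cycles. We work on $X_L$, a blowup of $\bbP^{11}$.

The ring $\field[\widehat K]$ is Cohen--Macaulay, so $Y_{\widehat K}$ is virtually Cohen--Macaulay. Each removed triangle meets $K$ only in faces of $L$. By (a), the corresponding component of $Y_{\widehat K}$ is disjoint from $Y_K$. The triangles of $K$ are linked through edges that are not in $L$, so $Y_K$ is connected by (b). Thus $Y_K$ is a connected component of $Y_{\widehat K}$.

The ring $\field[K]$ satisfies $(S_2)$, and each edge of $L$ lies in one triangle of $K$. Any $L'$ as in Lemma~\ref{lem:criterion} is a disjoint union of paths and cycles, so $\chi(L')\geq0$. Since $\chi(K)=-1$, we get $\chi(K,L')\leq-1$. Therefore
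\[
H^2_\fm(I_{L'}/I_K)_0=H^1(K,L')\neq0.
\]
The module $I_{L'}/I_K$ has dimension three, so it is not Cohen--Macaulay. By Lemma~\ref{lem:criterion}, the surface $Y_K$ is not virtually Cohen--Macaulay.
\end{proof}

\section{Threefolds and Satisfiability}

In dimension three, the choice of $L'$ in Lemma~\ref{lem:criterion} is flexible enough to encode a Boolean formula. We first show that $L$ can be arbitrary.

\begin{lemma}\label{lem:realize}
Let $L$ be a pure $2$-dimensional complex and let $e_0$ be one of its triangles. One can construct in polynomial time a pure $3$-dimensional complex $K$, on the vertices of $L$ and $16$ further vertices, with the following properties.
\begin{enumerate}
\item The threefold $Y_K\subset X_L$ is Cohen--Macaulay.
\item It is virtually Cohen--Macaulay if and only if some $2$-dimensional Cohen--Macaulay subcomplex of $L$ supports a $2$-cycle with nonzero coefficient on $e_0$.
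\end{enumerate}
\end{lemma}
\begin{proof}
Give the vertices of $e_0$ the colors $1,2,3$, and give all other vertices of $L$ the color $4$. Add four new vertices of each color. Let $\Gamma$ be the complex of all sets of vertices that omit at least one color, and let $K^+$ be its $3$-skeleton.

The coloring is a simplicial map from $\Gamma$ to the boundary of a tetrahedron. The preimage of each closed face is a simplex, so this map is a homotopy equivalence. If $\tau\in\Gamma$ has one, two, or three vertices, then $\lk_\Gamma\tau$ is a cone, with apex any vertex outside $\tau$ whose color occurs in $\tau$. So $K^+$ has the following two properties.
\begin{enumerate}
\item[(i)] For each nonempty face $\tau$, the link of $\tau$ has no reduced homology in degrees below $3-|\tau|$.
\item[(ii)] The reduced homology vanishes in degrees below $2$, and the coloring identifies $H_2$ with $\field$.
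\end{enumerate}

For each triangle $e$ of $L$, choose a new vertex $z(e)$ whose color occurs in $e$. Obtain $K$ from $K^+$ by deleting every tetrahedron that contains a triangle of $L$, except those of the form $e\cup\{z(e)\}$. Each triangle of $L$ now lies in exactly one tetrahedron.

We claim that $K$ still satisfies (i) and (ii). We restore the deleted tetrahedra $\sigma$ one at a time, so that each lies in a $4$-simplex $\eta$ whose other four facets are already present.
\begin{itemize}
\item First restore those of the form $\sigma=e\cup\{z\}$ with $z$ new. Take $\eta=\sigma\cup\{z(e)\}\in\Gamma$. Its other facets are $e\cup\{z(e)\}$ and three tetrahedra with two new vertices each. All of these are in $K$.
\item Then restore those $\sigma$ with no new vertex. Take $\eta=\sigma\cup\{z\}\in\Gamma$, where $z$ is new and its color occurs in $\sigma$. The other facets contain $z$, so they are present.
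\end{itemize}
For each $\tau\subsetneq\sigma$, restoring $\sigma$ adds the single face $\sigma\setminus\tau$ to the link of $\tau$. The boundary of this face already bounds in that link, because the other facets of $\eta\setminus\tau$ are present. So the reduced homology in degrees below $3-|\tau|$ does not change. This includes $\tau=\emptyset$, and the claim follows.

Property (i) shows that $K$ is pure. By Hochster's formula, $H^i_\fm(\field[K])=0$ for $i\leq2$, and $H^3_\fm(\field[K])=H^2(K)\cong\field$ is concentrated in degree zero. The ring $\field[K]$ is Cohen--Macaulay away from $\fm$ and satisfies $(S_2)$. This proves (1), and Lemma~\ref{lem:criterion} applies.

Consider the exact sequence
\[
0\to I_{L'}/I_K\to\field[K]\to\field[L']\to0.
\]
Its long exact sequence in local cohomology shows that $I_{L'}/I_K$ has depth $4$ if and only if $H^i_\fm(\field[L'])=0$ for $i\leq2$ and $H^2(K)\to H^2(L')$ is injective. Equivalently, $L'$ is Cohen--Macaulay of dimension two and $H_2(L')\to H_2(K)$ is nonzero. The only triangle of $L$ with colors $1,2,3$ is $e_0$. By (ii), the class in $H_2(K)$ of a cycle on $L$ is thus, up to sign, its coefficient on $e_0$. This proves (2).
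\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(2)]
We reduce from 3-SAT. Take a formula with clauses $1,\ldots,s$, in which no clause mentions a variable twice. Choose a triangulated $2$-sphere of size $O(s)$ containing triangles $e_0,t_1,\ldots,t_s$ with disjoint vertex sets. Remove $t_1,\ldots,t_s$ to get a connected surface $P$.

For each literal $\lambda$ in clause $j$, attach a triangulated disk $D_{j,\lambda}$ with boundary $\partial t_j$. Choose each disk of size $O(s)$, with $3s$ marked interior vertices, no two of them adjacent. Whenever two disks carry complementary literals, identify a marked vertex of one with a marked vertex of the other, using each marked vertex at most once. Such disks belong to different clauses and have disjoint boundaries, so no edges are identified. The result is a pure $2$-dimensional simplicial complex $L$. The link of each identified vertex consists of two disjoint cycles.

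Suppose that the formula is satisfiable, and pick a true literal $\lambda_j$ in each clause. No two of these are complementary, so $P\cup\bigcup_jD_{j,\lambda_j}$ is a triangulated sphere. It is Cohen--Macaulay, and its fundamental cycle has nonzero coefficient on $e_0$.

Conversely, suppose that a Cohen--Macaulay subcomplex $L'$ supports a $2$-cycle with nonzero coefficient on $e_0$. Every interior edge of $P$, or of one of the disks, lies in exactly two triangles of $L$. So the cycle is nonzero on every triangle of $P$, and on each disk it is nonzero either everywhere or nowhere. The boundary along $\partial t_j$ must cancel, so $L'$ contains a whole disk $D_{j,\lambda_j}$ for each $j$. If two of the $\lambda_j$ were complementary, the vertex shared by their disks would have a disconnected link in $L'$, contradicting Reisner's criterion. So the $\lambda_j$ can all be made true, and the formula is satisfiable.

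By Lemma~\ref{lem:realize}, the formula is satisfiable if and only if the Cohen--Macaulay threefold $Y_K\subset X_L$ is virtually Cohen--Macaulay.

It remains to bound the size of this input. The ideal $I_K$ is generated in degrees at most five. Each center blown up in the construction of $X_L$ is a point, a line, or a plane blown up in at most three points. Such a center has at most six torus-fixed points, so each star subdivision adds at most $6m$ maximal cones. Each new ray generator is a sum of at most $m$ of the original ones. Hence the fan and the ideal can be written down in polynomial time.
\end{proof}

\begin{remark}
When the formula is unsatisfiable, Lemma~\ref{lem:criterion} excludes every virtual resolution of length $\ell$, whether or not it is monomial or acyclic. The hardness is therefore a feature of the virtually Cohen--Macaulay property itself, and does not come from restricting the resolutions considered.
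\end{remark}

\end{document}
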